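\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Schmear Fibers are Slices of a Convex Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two geometric actions of a group on CAT(0) spaces determine a compactum, the schmear, which maps onto both boundaries. Guilbault and Mooney proved that for $\F_m\times\Z^d$ the point preimages of these maps are cells. We give a short proof of their theorem. Each point preimage is an affine slice of a single cone in Euclidean space, and that cone is convex because it is the zero set of a nonnegative sublinear function. The argument also applies when $\F_m$ is replaced by any hyperbolic group.
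\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic group determines its boundary up to homeomorphism. Croke and Kleiner \cite{CK} showed that a CAT(0) group need not, although it does determine the shape of its boundaries \cite{Be,On}. Bestvina asked for more. Recall that a map of compacta is \emph{cell-like} if each point preimage has the shape of a point.

\medskip
\noindent\textbf{Bestvina's Question, equivariant form} (see \cite{GM})\textbf{.} \emph{Can any two boundaries of a CAT(0) group be joined by a zigzag of equivariant cell-like maps?}
\medskip

Guilbault and Mooney \cite{GM} proposed a zigzag with one intermediate space and proved that it works for $\F_m\times\Z^d$, where $\F_m$ is free of rank $m$. They later answered the question for Croke--Kleiner admissible groups \cite{GM2}. Our purpose is to simplify the proof of the earlier result.

\subsection{The schmear}
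All CAT(0) spaces in this paper are proper. Let $G$ act geometrically (properly and cocompactly by isometries) on CAT(0) spaces $X_1$ and $X_2$, and diagonally on $X=X_1\times X_2$ with the $l_2$-metric. Fix a basepoint $x=(x_1,x_2)$. The \emph{schmear} $\Lambda$ is the set of limit points of $Gx$ in $\partial X$; it does not depend on $x$. A ray $(\gamma_1,\gamma_2)$ ending in $\Lambda$ has nonconstant components (Lemma~\ref{le:schmear}). Sending its endpoint to $\gamma_i(\infty)$ defines the equivariant \emph{schmear map} $\phi_i:\Lambda\to\partial X_i$.

\subsection{The main results}
A \emph{cell} is a space homeomorphic to a closed Euclidean ball, possibly a point.

\begin{Thm}[Guilbault--Mooney {\cite[Theorem 2]{GM}}]\label{Thm:free}
For any two geometric actions of $G=\F_m\times\Z^d$ on CAT(0) spaces, every point preimage of $\phi_1$ and of $\phi_2$ is a cell.
\end{Thm}

Here is the plan. We may take $X_i=Y_i\times\R^d$. Let $\mu(g)\in\R^{2d+2}$ record the distances by which $g$ moves the basepoints of $Y_1$ and $Y_2$, together with its translation vectors in the two copies of $\R^d$. Inserting one letter between two words prevents cancellation, so $\mu(G)$ is closed under addition up to bounded error. The distance to $\mu(G)$ is therefore subadditive up to a constant, and Fekete's lemma shows that the asymptotic cone $C$ of $\mu(G)$ is convex. A point preimage of $\phi_1$ is obtained by fixing the first $d+1$ coordinates in $C$.

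Freeness is needed only to choose the inserted letter. One more paragraph gives the following extension.

\begin{Thm}\label{Thm:hyp}
The conclusion of Theorem~\ref{Thm:free} holds for $G=H\times\Z^d$, where $H$ is any hyperbolic group.
\end{Thm}

The splitting of $X_i$ is used in the same way by Bowers and Ruane \cite{BR} and in \cite{GM}, and the idea of proving that point preimages are convex in suitable coordinates is from \cite{GM}. The proof there develops slope functions, treats the boundary of $\R^d$ separately, controls the axes of cyclically reduced words, and constructs midpoints from powers of those words by means of seven asymptotic relations. The cone and its subadditivity argument replace all of these steps.

The cone itself is modeled on Benoist's limit cone \cite{Ben}, and our almost additive product on Quint's generic product \cite{Qu}. Proposition~\ref{prop:rays} parallels Link's splitting of limit sets in products of rank one spaces \cite[Theorem B]{Li}, which does not apply when $d>0$. The closest relative of Lemma~\ref{le:cone} is due to Cantrell, Reyes and Sert \cite[Theorems 1.3 and 1.4]{CRS}, who prove convexity of the corresponding cone for any finite family of metrics and quasimorphisms on a nonelementary hyperbolic group. We use none of these results. The proof relies only on the textbook facts listed in Section~\ref{sec:prelim}.

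\section{An Example}

The following illustration, which is not needed for the proofs, combines the twisting of \cite{BR} with the stretching of \cite{GM}. Let $G=\langle\alpha,\beta\rangle\times\langle c\rangle=\F_2\times\Z$. Let $Y_1$ be the Cayley tree of $\F_2$, and let $Y_2$ be that tree with its $\beta$-edges lengthened to $2$. Give $Y_1\times\R$ the product action, with $c$ translating by $1$. Do the same for $Y_2\times\R$, but let $\beta$ also translate $\R$ by $1$.

If a reduced word $w$ has length $n$, contains $q$ letters $\beta^{\pm1}$, and has exponent sum $e$ in $\beta$, then
\[
\mu(wc^k)=(n,\ k,\ n+q,\ k+e).
\]
We always have $|e|\le q\le n$, and the words $\alpha^i\beta^j\alpha\beta^{-l}$ realize every such triple up to bounded error. Thus
\[
C=\{(a_1,v_1,a_2,v_2):\ |v_2-v_1|\le a_2-a_1\le a_1\}.
\]
Fixing $(a_1,v_1)$ leaves a triangle if $a_1>0$ and a point if $a_1=0$. These are the point preimages of $\phi_1$.

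\section{Preliminaries}\label{sec:prelim}

\subsection{CAT(0) spaces and groups}
References in this subsection are to \cite{BH}. Geodesics have constant speed, possibly zero. A path in a product is a geodesic exactly when its components are (I.5.3). The compactification of a CAT(0) space carries the cone topology (II.8). Thus, if $\gamma$ is a nonconstant ray and $\gamma_n$ are geodesics with the same initial point, whose domains exhaust $[0,\infty)$ and whose speeds tend to that of $\gamma$, then the endpoints of the $\gamma_n$ tend to $\gamma(\infty)$ if and only if $\gamma_n\to\gamma$ pointwise. Orbit maps of geometric actions are quasi-isometries, by the \v{S}varc--Milnor Lemma (I.8.19). We also need two standard theorems.

\begin{Theorem}[Flat Torus Theorem; II.6.10, II.7.1]
Suppose $G$ acts geometrically on a CAT(0) space and $\Z^d$ is normal in $G$. Then there is a nonempty closed convex $G$-invariant subspace $Y\times\R^d$ whose splitting is preserved by $G$. The subgroup $\Z^d$ acts trivially on $Y$ and as a lattice of translations on $\R^d$.
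\end{Theorem}

\begin{Theorem}[Stability of Quasi-Geodesics; III.H.1.7, 1.9, 3.7, 3.9]
Suppose a hyperbolic group $H$ acts geometrically on a CAT(0) space $Y$, and let $y\in Y$.
\begin{enumerate}
\item[(a)] There is an $R_0$ such that $uy$ is within $R_0$ of $[y,wy]$ whenever $u$ lies on a geodesic from $1$ to $w$ in the Cayley graph.
\item[(b)] The orbit map extends continuously to $H\cup\partial H$, taking $\partial H$ homeomorphically onto $\partial Y$.
\end{enumerate}
\end{Theorem}

\subsection{The schmear maps}
For completeness we verify that the schmear maps exist, in the generality of \cite[Theorem 1]{GM} and by essentially the same argument.

\begin{lemma}\label{le:schmear}
Suppose a finitely generated group $G$ acts by isometries on CAT(0) spaces $X_1$ and $X_2$, and both orbit maps are quasi-isometric embeddings. Then so is $g\mapsto gx$. Each $\phi_i$ is well defined and continuous, and $g_nx\to\zeta\in\Lambda$ implies $g_nx_i\to\phi_i(\zeta)$. If both actions are semi-simple, so is the diagonal action.
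\end{lemma}

\begin{proof}
The identity $\dist(x,gx)^2=\dist(x_1,gx_1)^2+\dist(x_2,gx_2)^2$ gives the first assertion and, when applied at arbitrary points $x$, the last. The $i$th component of the unit speed geodesic $[x,gx]$ has speed $\dist(x_i,gx_i)/\dist(x,gx)$. Numerator and denominator are both comparable to the word length of $g$ when that is large. Hence limiting rays have nonconstant components. The convergence assertions follow because pointwise convergence of geodesics passes to components.
\end{proof}

For geometric actions $\phi_i$ is onto. Indeed, each point of $\partial X_i$ is a limit of points $g_nx_i$, and a subsequence of $(g_nx)$ converges in $X\cup\partial X$.

\section{Geometric Actions of \texorpdfstring{$H\times\Z^d$}{H x Zd}}\label{sec:actions}

Let $H=\F_m$ with $m\ge2$, and let $G=H\times\Z^d$ act geometrically on $X_1$ and $X_2$. For $\eta\in\partial H$ we write $g_n\to\eta$ to mean that the $H$-coordinates of the $g_n\in G$ converge to $\eta$.

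\subsection{The displacement vector}
Replace $X_i$ by the subspace $Y_i\times\R^d$ given by the Flat Torus Theorem. By cocompactness this changes neither the boundaries nor the schmear maps. An isometry of $\R^d$ that commutes with a lattice of translations is a translation. Thus $g=(w,c)\in G$ acts by
\[
g(y,v)=(wy,\ v+\tau_i(g))
\]
for some homomorphism $\tau_i:G\to\R^d$ and some action of $H$ on $Y_i$. The latter is cocompact because the action of $G$ is. It is also proper: if $w$ moves $y$ a bounded distance, then for a suitable $c\in\Z^d$ the element $(w,c)$ moves $(y,0)$ a bounded distance, which leaves finitely many choices for $w$.

Choose basepoints $x_i=(y_i,0)$, put $D_i(w)=\dist(y_i,wy_i)$, and define
\[
\mu_i(g)=(D_i(w),\tau_i(g))\in\R^{d+1},\qquad \mu(g)=(\mu_1(g),\mu_2(g))\in\R^{2d+2}.
\]
Then $\|\mu_i(g)\|=\dist(x_i,gx_i)$. Applying the \v{S}varc--Milnor Lemma to $G$ and to $H$ gives a $\lambda$ such that, for all $g\in G$ and $w\in H$,
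\begin{equation}\label{eq:qi}
\|\mu_2(g)\|\le\lambda\|\mu_1(g)\|+\lambda
\qquad\text{and}\qquad
D_2(w)\le\lambda D_1(w)+\lambda.
\end{equation}

\subsection{Splicing}

\begin{lemma}\label{le:splice}
There are a constant $R\ge0$ and a map $G\times G\to G$, $(g,h)\mapsto g*h$, such that
\begin{enumerate}
\item[(i)] $\|\mu(g*h)-\mu(g)-\mu(h)\|\le R$ for all $g,h\in G$;
\item[(ii)] if $g_n\to\eta\in\partial H$, then $g_n*h_n\to\eta$ for every sequence $(h_n)$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the $H$-coordinates of $g$ and $h$ as reduced words $u$ and $w$. Of the $2m\ge4$ letters, at most two cancel with the end of $u$ or the beginning of $w$. Let $b$ be any other letter and put $g*h=gbh$. The word $ubw$ is reduced and begins with $u$, which proves (ii).

By part (a) of the stability theorem, $uy_i$ is within $R_0$ of $[y_i,ubwy_i]$. So $D_i(ubw)$ is within $2R_0$ of $D_i(u)+D_i(bw)$, and hence within $2R_0+D_i(b)$ of $D_i(u)+D_i(w)$. Also $\tau_i(gbh)-\tau_i(g)-\tau_i(h)=\tau_i(b)$. Since there are finitely many letters, (i) follows.
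\end{proof}

\section{Cell-Like Schmear Maps}\label{sec:CE}

\subsection{The limit cone}
Let $C\subset\R^{2d+2}$ be the set of all limits of sequences $\mu(g_n)/t_n$, where $g_n\in G$ and $t_n\to\infty$. We write its elements as $z=(z_1,z_2)$ with $z_i=(a_i,v_i)\in[0,\infty)\times\R^d$. By \eqref{eq:qi},
\begin{equation}\label{eq:cone}
\|z_2\|\le\lambda\|z_1\|\qquad\text{and}\qquad a_2\le\lambda a_1\qquad\text{for all }z\in C.
\end{equation}

\begin{lemma}\label{le:cone}
The set $C$ is a closed convex cone. Given $z\in C$ and \emph{any} sequence $t_n\to\infty$, there are $g_n\in G$ with $\mu(g_n)/t_n\to z$.
\end{lemma}

\begin{proof}
The function $\rho(z)=R+\dist(z,\mu(G))$ on $\R^{2d+2}$ is $1$-Lipschitz, and Lemma~\ref{le:splice}(i) gives
\[
\rho(z+z')\le\rho(z)+\rho(z').
\]
Now apply Fekete's argument. For $s,t>0$ we have $\rho(tz)\le\lceil t/s\rceil\rho(sz)+s\|z\|$, so $\limsup_{t\to\infty}\rho(tz)/t\le\rho(sz)/s$ for every $s$. Therefore
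\[
N(z)=\lim_{t\to\infty}\frac{\rho(tz)}{t}
\]
exists. The function $N$ is nonnegative, $1$-Lipschitz, subadditive and positively homogeneous, so its zero set is a closed convex cone.

For a given sequence $t_n\to\infty$, there are $g_n$ with $\mu(g_n)/t_n\to z$ exactly when $\rho(t_nz)/t_n\to0$, that is, when $N(z)=0$. This proves both assertions.
\end{proof}

\subsection{Rays of the schmear}
For $\eta\in\partial H$, let $\eta_i$ be the unit speed ray in $Y_i$ from $y_i$ to the boundary point corresponding to $\eta$. For $z\in C-\{0\}$, let $\zeta(\eta,z)\in\partial X$ be the endpoint of the ray
\[
r_{\eta,z}(t)=\bigl(\eta_1(a_1t),\ tv_1,\ \eta_2(a_2t),\ tv_2\bigr).
\]

\begin{prop}\label{prop:rays}
$\Lambda=\{\zeta(\eta,z):\eta\in\partial H,\ z\in C-\{0\}\}$.
\end{prop}

\begin{proof}
Suppose that $t_n\to\infty$, that $\mu(g_n)/t_n\to z\ne0$, and that either $g_n\to\eta$ or $a_1=a_2=0$. We claim that $g_nx\to\zeta(\eta,z)$. Parameterize $[x,g_nx]$ by $[0,t_n]$. Its Euclidean components $t\mapsto t\,\tau_i(g_n)/t_n$ converge to $t\mapsto tv_i$. Its $Y_i$-component has speed tending to $a_i$, and converges to $t\mapsto\eta_i(a_it)$: this is clear if $a_i=0$, and follows from part (b) of the stability theorem if $a_i>0$. So the segments converge pointwise to $r_{\eta,z}$, as claimed.

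Given a point $\lim g_nx$ of $\Lambda$, put $t_n=\|\mu(g_n)\|$. Pass to a subsequence so that $\mu(g_n)/t_n$ tends to a unit vector $z\in C$, and so that the $H$-coordinates of the $g_n$ either tend to some $\eta\in\partial H$ or stay bounded. In the second case $a_1=a_2=0$, and we choose $\eta$ arbitrarily. By the claim, the given point is $\zeta(\eta,z)$.

Conversely, let $\eta$ and $z$ be given. Choose $p_n\in H$ of word length $n$ with $p_n\to\eta$; then $\|\mu(p_n)\|=O(n)$. By Lemma~\ref{le:cone}, there are $g_n$ with $\mu(g_n)/n^2\to z$. By Lemma~\ref{le:splice}, $p_n*g_n\to\eta$ and $\mu(p_n*g_n)/n^2\to z$. The claim shows that $\zeta(\eta,z)\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:free}]
If $m\le1$, then $G$ is free abelian and acts as a lattice of translations on a flat in each $X_i$. With basepoints in these flats, $Gx$ is a lattice in the graph of a linear isomorphism between them. So $\Lambda$ is the boundary sphere of this graph, and both $\phi_i$ are bijections.

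Let $m\ge2$. By symmetry it suffices to treat $\phi_1$. The unit speed ray from $x_1$ to a given $\xi\in\partial X_1$ has the form $t\mapsto(\eta_1(at),tv)$ for some $\eta\in\partial H$ and some unit vector $(a,v)$ with $a\ge0$. Put
\[
K_{a,v}=\{z\in C: z_1=(a,v)\}.
\]
This set is closed and convex by Lemma~\ref{le:cone}, and bounded by \eqref{eq:cone}. We show that $z\mapsto\zeta(\eta,z)$ is a homeomorphism from $K_{a,v}$ onto $\phi_1^{-1}(\xi)$.

By Proposition~\ref{prop:rays}, the points of $\Lambda$ are the points $\zeta(\eta',z)$. Since $z_1\ne0$ by \eqref{eq:cone}, we may scale $z$ so that $\|z_1\|=1$. Comparing unit speed rays in $X_1$, we see that $\zeta(\eta',z)$ maps to $\xi$ exactly when $z\in K_{a,v}$ and either $\eta'=\eta$ or $a=0$. If $a=0$, then $a_2=0$ by \eqref{eq:cone}, so $\zeta(\eta',z)=\zeta(\eta,z)$ in this case too. Hence the image of our map is $\phi_1^{-1}(\xi)$.

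The map is continuous because $r_{\eta,z}(t)$ is continuous in $z$. The rays $r_{\eta,z}$ with $z\in K_{a,v}$ all start at $x$ and share a nonconstant $X_1$-component, so two of them with the same endpoint are equal. As $r_{\eta,z}(1)$ determines $z$, the map is injective, and by compactness it is a homeomorphism.

Finally, $K_{a,v}$ is nonempty because $\phi_1$ is onto, and a nonempty compact convex subset of Euclidean space is a cell.
\end{proof}

\begin{rem}
For $m\ge2$ one can read off the cells. The set $\mu(\Z^d)$ is a lattice in the subspace $W=\{(0,v,0,Tv):v\in\R^d\}$, for some linear isomorphism $T$. Thus $W\subset C$ and $C+W=C$, and together with \eqref{eq:cone} this gives
\[
K_{a,v}=aK_{1,0}+(0,v,0,Tv).
\]
So the preimage of a point of $\partial\R^d$ is a point, and every other point preimage of $\phi_1$ is a copy of the single cell $K_{1,0}$, whose dimension is at most $d+1$.
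\end{rem}

\subsection{Hyperbolic groups}

\begin{proof}[Proof of Theorem~\ref{Thm:hyp}]
If $H$ is finite or virtually cyclic, pass to a free abelian subgroup of finite index in $G$. This does not change the schmear maps, so Theorem~\ref{Thm:free} applies. Otherwise $H$ fixes no point of $\partial H$. Sections~\ref{sec:actions} and~\ref{sec:CE} used freeness only in Lemma~\ref{le:splice}, so it is enough to prove that lemma for $H$.

Let $|\cdot|$ denote word length and $(p\cdot q)=\frac12(|p|+|q|-|p^{-1}q|)$ the Gromov product. We need a well-known fact (compare \cite{GMM}): there is an $L$ such that for all $u,w\in H$, some $b\in H$ satisfies
\[
|b|\le L\qquad\text{and}\qquad(u^{-1}\cdot bw)\le L.
\]
If not, there are $u_n,w_n$ with $(u_n^{-1}\cdot bw_n)>n$ whenever $|b|\le n$. Taking $b=1$ shows that $|u_n|,|w_n|>n$, so along a subsequence $u_n^{-1}\to\theta$ and $w_n\to\omega$ with $\theta,\omega\in\partial H$. Then $b\omega=\theta$ for every $b\in H$. Hence $H$ fixes $\omega$, a contradiction.

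Define $g*h=gbh$ using such a $b$ for the $H$-coordinates $u,w$ of $g,h$. Then $|u|+|bw|-|ubw|\le2L$. By thinness of triangles, $u$ is within a uniform distance of a geodesic from $1$ to $ubw$. Thus $uy_i$ is within a uniform distance of $[y_i,ubwy_i]$, and (i) follows as before. The same inequality gives $(u\cdot ubw)\ge|u|-L$, which proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997), 1--47.

\bibitem{Be} M.~Bestvina, \emph{Local homology properties of boundaries of groups}, Michigan Math. J. 43 (1996), 123--139.

\bibitem{BR} P.~L. Bowers and K.~Ruane, \emph{Boundaries of nonpositively curved groups of the form $G\times\Z^n$}, Glasgow Math. J. 38 (1996), 177--189.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, Berlin, 1999.

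\bibitem{CRS} S.~Cantrell, E.~Reyes and C.~Sert, \emph{The joint translation spectrum and Manhattan manifolds}, arXiv:2411.06375.

\bibitem{CK} C.~B. Croke and B.~Kleiner, \emph{Spaces with nonpositive curvature and their ideal boundaries}, Topology 39 (2000), 549--556.

\bibitem{GMM} S.~Gou\"ezel, F.~Math\'eus and F.~Maucourant, \emph{Entropy and drift in word hyperbolic groups}, Invent. Math. 211 (2018), 1201--1255.

\bibitem{GM} C.~Guilbault and C.~Mooney, \emph{Cell-like equivalences and boundaries of CAT(0) groups}, arXiv:1011.1298.

\bibitem{GM2} C.~Guilbault and C.~Mooney, \emph{All CAT(0) boundaries of Croke--Kleiner-admissible groups are equivariantly CE equivalent}, arXiv:1305.5186.

\bibitem{Li} G.~Link, \emph{Asymptotic geometry in products of Hadamard spaces with rank one isometries}, Geom. Topol. 14 (2010), 1063--1094.

\bibitem{On} P.~Ontaneda, \emph{Cocompact CAT(0) spaces are almost geodesically complete}, Topology 44 (2005), 47--62.

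\bibitem{Qu} J.-F. Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. 77 (2002), 563--608.

\end{thebibliography}

\end{document}
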